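# A short proof of Drimbe's unique prime factorization theorem in measure equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drimbe proved a unique prime factorization theorem, up to measure equivalence, for products of groups in a class $\mathscr M$ defined by s-malleable deformations. He also classified the tensor decompositions of $L\Lambda$ for every icc group $\Lambda$ measure equivalent to such a product. We give a short proof of both theorems in full generality. The deformation is used once, and the flip automorphism method is replaced by a bimodule computation and Kesten's criterion. For the second theorem we prove a general criterion for a tensor decomposition of $L\Lambda$ to come from a direct product decomposition of $\Lambda$.

## 1. Introduction

Groups are countable. We write $[n]=\{1,\dots,n\}$ and $\Gamma_S=\prod_{i\in S}\Gamma_i$. The symbol $\prec$ denotes Popa's intertwining relation.

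**Definition** ([Dr]). A nonamenable icc group $G$ belongs to $\mathscr M$ if $R=LG$ admits the following data:

- a tracial von Neumann algebra $\tilde R\supset R$ with a pointwise $\|\cdot\|_2$-continuous, trace-preserving flow $(\alpha_t)_{t\in\mathbb R}$;
- a trace-preserving involutive automorphism $\beta$ of $\tilde R$ with $\beta|_R=\mathrm{id}$ and $\beta\alpha_t=\alpha_{-t}\beta$;
- an amenable subalgebra $A\subset R$.

These must satisfy four conditions.

- **(M1)** $\alpha_t$ does not converge to the identity uniformly in $\|\cdot\|_2$ on the unit ball of $R$ as $t\to0$.
- **(M2)** The $R$-bimodule $L^2\tilde R\ominus L^2R$ is weakly contained in $L^2R\otimes L^2R$.
- **(M3)** This bimodule is mixing relative to $A$. That is, if contractions $x_k\in R$ satisfy $\|E_A(rx_ks)\|_2\to0$ for all $r,s\in R$, then $\sup_{y\in R,\|y\|\le1}|\langle x_k\xi y,\eta\rangle|\to0$ for all $\xi,\eta$ in the bimodule.
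- **(M4)** Let $N$ be tracial and $B\subset p(N\bar\otimes R)p$. If $B\prec N\bar\otimes A$ and the relative commutant of $B$ is strongly nonamenable relative to $N\otimes1$, then $B\prec N\otimes1$.

Here $D$ is *strongly nonamenable* relative to a subalgebra if $Dz$ is nonamenable relative to it for every nonzero projection $z$ in the relative commutant of $D$. Condition (M4) is automatic when $A=\mathbb C$.

The class contains the icc groups with positive first $\ell^2$-Betti number and the nonamenable wreath products with nontrivial amenable base. The following are the two main theorems of [Dr]. We state the first in its stronger partition form.

**Theorem A** (Drimbe). *Let $\Gamma_1,\dots,\Gamma_n\in\mathscr M$. Suppose that $\Gamma_1\times\dots\times\Gamma_n$ is measure equivalent to a product $\Lambda_1\times\dots\times\Lambda_m$ of infinite icc groups. Then there is a partition $[n]=S_1\sqcup\dots\sqcup S_m$ into nonempty sets such that $\Lambda_j$ is measure equivalent to $\Gamma_{S_j}$ for every $j$. In particular $n\ge m$, and if $n=m$ then the factors are measure equivalent after a permutation.*

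**Theorem B** (Drimbe). *Let $\Lambda$ be an icc group measure equivalent to $\Gamma_1\times\dots\times\Gamma_n$, where $\Gamma_i\in\mathscr M$. Suppose that $L\Lambda=P_1\bar\otimes\cdots\bar\otimes P_m$ with II$_1$ factors $P_j$. Then there are a decomposition $\Lambda=\Lambda_1\times\dots\times\Lambda_m$, numbers $t_j>0$ with product $1$, and a unitary $u\in L\Lambda$ such that $P_j^{t_j}=uL(\Lambda_j)u^*$. The groups $\Lambda_j$ satisfy the conclusion of Theorem A.*

### Previous work

Factorization theorems for $m\ge n$ were proved by Monod and Shalom [MS] using bounded cohomology, by Sako [Sa] for biexact groups, and by Sizemore and Winchester [SW] for certain wreath products. Hoff [Ho] treated a single group with an unbounded cocycle into a mixing, weakly regular representation. For hyperbolic $\Gamma_i$, Theorem B is due to Drimbe, Hoff and Ioana [DHI].

The only proof I know for the class $\mathscr M$ is the one in [Dr].

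- For Theorem A it uses a relative version of the flip automorphism method of Isono and Marrakchi [IM], carried out in a fivefold tensor product. A second deformation argument follows, together with results from [DHI, dSHHS].
- For Theorem B it also proves that $L\Lambda$ does not have property Gamma. It then applies Ioana's ultrapower technique [Io], results on full factors [BMO, IM], and the group-splitting theorem [DHI, Theorem 6.1].

The later partition theorem of Ding and Drimbe [DD] for biexact groups also relies on the flip method.

### What is new

The proof below uses none of the tools just listed. We attach a bimodule $\mathcal H_S$ to each set $S$ of coordinates. Popa's spectral gap argument shows that, in each coordinate, either all the $P_j$ are amenable or all but one are bounded, in a sense defined in Section 3.

The difficulty is to exclude coordinates in which all the $P_j$ are amenable. Our main observation is that the bimodule attached to the *remaining* coordinates is already weakly coarse. By Kesten's criterion, no coordinate can then be missing. Theorem A follows by a count in the coupling.

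Theorem B needs one further result, which appears to be new. It assumes neither a deformation nor the absence of property Gamma.

**Theorem C.** *Let $\Lambda$ be icc and $M=L\Lambda=P\bar\otimes Q$ with II$_1$ factors $P,Q$. Let $\Delta:M\to M\bar\otimes M$ be given by $\Delta(v_\lambda)=v_\lambda\otimes v_\lambda$. Suppose that $\Delta(P)\prec P\bar\otimes M$ and $\Delta(Q)\prec Q\bar\otimes M$. Then $\Lambda=\Lambda_1\times\Lambda_2$, with $P^t=uL(\Lambda_1)u^*$ and $Q^{1/t}=uL(\Lambda_2)u^*$ for some $t>0$ and some unitary $u\in M$.*

## 2. Standard tools

For bimodules, $\mathcal H\le\mathcal K$ means that $\mathcal H$ embeds in a multiple of $\mathcal K$, and $\mathcal H\le_w\mathcal K$ denotes weak containment. A $B$-$D$-bimodule is *coarse* if it is $\le L^2B\otimes L^2D$, and *weakly coarse* if it is $\le_w L^2B\otimes L^2D$. Tensor decompositions of II$_1$ factors are always into II$_1$ factors.

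Besides Kesten's amenability criterion, we use four standard facts.

**(F1)** Both relations are transitive. Both are preserved by restriction, by Connes fusion and by exterior tensor products. See [AP, Chapter 13] for background on bimodules.

**(F2)** ([Po1, Section 2]) For unital subalgebras $B,D$ of a separable tracial algebra $\mathcal M$, the following are equivalent:

- $B\prec D$;
- $L^2\mathcal M\otimes_DL^2\mathcal M=L^2\langle\mathcal M,e_D\rangle$ has a nonzero $B$-central vector;
- no sequence $b_k\in\mathcal U(B)$ satisfies $\|E_D(xb_ky)\|_2\to0$ for all $x,y\in\mathcal M$.

**(F3)** ([OP2, Theorem 2.1]) Let $z\in B'\cap\mathcal M$ be a projection. If $Bz$ is amenable relative to $D$, then $zL^2\mathcal M\le_w L^2\mathcal M\otimes_DL^2\mathcal M$ as $B$-$\mathcal M$-bimodules.

**(F4)** ([OP1, Proposition 12]; used only for Theorems B and C) Let $B\subset D_1\bar\otimes D_2$ be II$_1$ factors. Suppose that $B\prec D_1$ and that the relative commutant of $B$ is a factor. Then for some decomposition $D_1^t\bar\otimes D_2^{1/t}$, a unitary conjugate of $B$ lies in $D_1^t$.

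**Lemma 1.** *Let $M=P\bar\otimes Q\subset N$ be II$_1$ factors with $M'\cap N=\mathbb C$. A $P$-$N$-bimodule $\mathcal K$ has a nonzero $P$-central vector if and only if $L^2N\le\mathcal K$.*

*Proof.* The "if" part is clear. Let $\xi\neq0$ be $P$-central. The functional $y\mapsto\langle\xi y,\xi\rangle$ on $N$ is normal and $P$-central. It therefore equals $\langle ay,a\rangle$ for some $a\in L^2(P'\cap N)_+$. The map $ay\mapsto\xi y$ embeds $zL^2N$ in $\mathcal K$, where $z\in P'\cap N$ is the support of $a$.

For $b\in\mathcal U(Q)$, the $P$-$N$-bimodule $bzL^2N$ is isomorphic to $zL^2N$. These bimodules span $L^2N$, because $\bigvee_b bzb^*\in M'\cap N$. ∎

## 3. The bimodules of a coupling

In Sections 3–5, $\Gamma=\Gamma_{[n]}$ with $\Gamma_i\in\mathscr M$, and $\Lambda$ is an icc group measure equivalent to $\Gamma$.

Choose an ergodic coupling $(\Omega,\mu)$, which exists by ergodic decomposition [Fu]. A fundamental domain $X$ for $\Gamma$, normalized to have measure $1$, gives coordinates
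$$\Omega=X\times\Gamma,\qquad \lambda(x,g)=(\lambda x,c(\lambda,x)g),\qquad \gamma(x,g)=(x,g\gamma^{-1}).$$
Here $\Lambda\curvearrowright X$ is ergodic and measure preserving, and $c$ is a cocycle. Let $Y\subset\Omega$ be a fundamental domain for $\Lambda$. It has finite measure.

Put $M=L\Lambda\subset N=L^\infty(X)\rtimes\Lambda$, with canonical unitaries $v_\lambda$. Given $S\subset[n]$, write $u_g\in L\Gamma_S$ for the image of $g\in\Gamma$. In the spirit of [PV1], define a trace-preserving embedding
$$\pi_S:N\to N\bar\otimes L\Gamma_S,\qquad \pi_S(av_\lambda)=(av_\lambda\otimes1)U_\lambda,$$
where $a\in L^\infty(X)$ and $U_\lambda\in L^\infty(X,L\Gamma_S)$ is the function $x\mapsto u_{c(\lambda,x)}$.

Say that $v_\lambda a$ has *degree* $g\in\Gamma_S$ if $c(\lambda,\cdot)$ projects to $g$ on the support of $a$. This defines an orthogonal grading of $L^2N$. If $y_g$ denotes the component of $y$ of degree $g$, then $\pi_S(y)=\sum_g y_g\otimes u_g$.

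Let $\mathcal H_S$ be the $N$-$N$-bimodule $L^2N\otimes\ell^2\Gamma_S$, with left action through $\pi_S$ and right action through $N\otimes1$. It has four elementary properties.

**(H1)** We have $\mathcal H_\emptyset=L^2N$, and $\mathcal H_S\otimes_N\mathcal H_T=\mathcal H_{S\sqcup T}$ for disjoint $S,T$. Indeed, $(\pi_T\otimes\mathrm{id})\pi_S=\pi_{T\sqcup S}$.

**(H2)** The map $av_\lambda\otimes\delta_g\mapsto(a\otimes\delta_g)v_\lambda$ identifies $\mathcal H_S$ with $L^2(L^\infty(X\times\Gamma_S)\rtimes\Lambda)$, on which $N$ acts by left and right multiplication.

**(H3)** $\mathcal H_{[n]}$ is coarse as an $M$-$N$-bimodule. Indeed, by (H2) it equals $\bigoplus_\lambda v_\lambda(1_Y\mathcal H_{[n]})$, and $1_Y\mathcal H_{[n]}$ is a right $N$-module.

**(H4)** Let $\mathcal M=N\bar\otimes L\Gamma_S$. When $N$ acts on both sides through $\pi_S$, the bimodule
$$L^2\mathcal M\otimes_{N\otimes1}L^2\mathcal M=L^2N\otimes\ell^2\Gamma_S\otimes\ell^2\Gamma_S$$
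is a multiple of $\mathcal H_S$. The unitary $\xi\otimes\delta_a\otimes\delta_b\mapsto\xi\otimes\delta_a\otimes\delta_{bk^{-1}a}$, for $\xi$ of degree $k$, makes both actions trivial on the last leg.

The next lemma transfers intertwiners from $X$ to $\Omega/\Lambda$. The same device proves that property (T) is a measure equivalence invariant [Fu].

**Lemma 2.** *Let $\theta$ be a trace-preserving automorphism of a tracial algebra $\tilde R\supset L\Gamma_S$. Suppose that $w\in N\bar\otimes\tilde R$ satisfies $(\mathrm{id}\otimes\theta)(\pi_S(y))\,w=w\,\pi_S(y)$ for all $y\in M$. Then $w\in L^\infty(X,\tilde R)$. The function $\tilde w(x,g)=\theta(u_g)^*w(x)u_g$ on $\Omega$ is $\Lambda$-invariant and satisfies*
$$\tilde w(\gamma\omega)=\theta(u_\gamma)\tilde w(\omega)u_\gamma^*\qquad(\gamma\in\Gamma).$$
*Moreover, $\pi_S(M)'\cap(N\bar\otimes L\Gamma_S)=\mathbb C$. In particular $M'\cap N=\mathbb C$.*

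*Proof.* Expand $w=\sum_h w_hv_h$ with $w_h\in L^\infty(X,\tilde R)$. The relation for $y=v_\lambda$ gives $\|w_{\lambda h\lambda^{-1}}\|_2=\|w_h\|_2$. Since $\Lambda$ is icc, $w=w_e$. The relation now reads
$$w(\lambda x)=\theta(u_{c(\lambda,x)})\,w(x)\,u_{c(\lambda,x)}^*,$$
which gives the $\Lambda$-invariance of $\tilde w$. The $\Gamma$-equivariance is immediate from the definition.

Now take $\tilde R=L\Gamma_S$ and $\theta=\mathrm{id}$. The function $k\mapsto\int_{\Omega/\Lambda}|\tau(\tilde w u_k^*)|^2$ on $\Gamma_S$ is summable and conjugation invariant. Since $\Gamma_S$ is icc, $w$ is scalar-valued. By ergodicity it is constant. ∎

Let $P$ be a tensor factor of $M$. Regarding both sides as $P$-$N$-bimodules, we say that
$$P\text{ is }S\textit{-bounded}\text{ if }L^2N\le\mathcal H_S,\qquad P\text{ is }S\textit{-amenable}\text{ if }L^2N\le_w\mathcal H_S.$$
By (H1), each property passes from two disjoint sets to their union. By Lemma 1, $P$ is $S$-bounded exactly when $\mathcal H_S$ has a nonzero $P$-central vector.

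**Lemma 3.** *Let $M=P\bar\otimes Q$, where $Q$ is $S$-bounded and $P$ is $S^c$-amenable. Then*
$$\mathcal H_S\le_wL^2M\otimes_QL^2N$$
*as $M$-$N$-bimodules. If $P$ is $S^c$-bounded, the same holds with $\le$.*

*Proof.* Let $C=Q'\cap N$, and let $\mathcal K\ne0$ be the space of $Q$-central vectors in $\mathcal H_S$. It is a $P$-$C$-bimodule. As $P$-$N$-bimodules,
$$\mathcal H_S=L^2N\otimes_N\mathcal H_S\le_w\mathcal H_{S^c}\otimes_N\mathcal H_S=\mathcal H_{[n]}.$$
By (H3) and restriction, $\mathcal K\le_wL^2P\otimes L^2C$.

The closed span of $\mathcal KN$ is invariant under $\pi_S(M)$ and under right multiplication by $N\bar\otimes L\Gamma_S$. By Lemma 2 it is all of $\mathcal H_S$.

For $\xi,\eta\in\mathcal K$, the normal functional $y\mapsto\langle\xi y,\eta\rangle$ is $Q$-central, so it factors through $E_C$. Hence $\xi\otimes y\mapsto\xi y$ identifies $\mathcal K\otimes_CL^2N$ with $\mathcal H_S$. Here $P$ acts on $\mathcal K$ and $Q$ acts on $L^2N$. Since $Q$ is a factor, $C\vee Q=C\bar\otimes Q$. Therefore
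$$\mathcal H_S=(\mathcal K\otimes L^2Q)\otimes_{C\bar\otimes Q}L^2N\ \le_w\ (L^2P\otimes L^2C\otimes L^2Q)\otimes_{C\bar\otimes Q}L^2N.$$
The right side is $L^2P\otimes L^2N=L^2M\otimes_QL^2N$. The proof for $\le$ is identical. ∎

**Lemma 4.** *If $\mathcal H_S$ is weakly coarse as an $M$-$N$-bimodule, then $S=[n]$.*

*Proof.* After translating $Y$, we may assume that $X_0=\{x:(x,e)\in Y\}$ is non-null. Let $p$ be a finitely supported probability measure on $\Gamma_{S^c}$, viewed as a function on $\Gamma$. Put
$$a_\lambda(x)=p(c(\lambda,x))\,1_{X_0}(x)\,1_{X_0}(\lambda x).$$
For finite $F\subset\Lambda$, the formula $T\xi=\sum_{\lambda\in F}v_\lambda\,\xi\,a_\lambda v_\lambda^*$ defines an operator on every $M$-$N$-bimodule.

In $\mathcal H_S$, take the unit vector $\xi=1\otimes\delta_e$. Since $v_\lambda a_\lambda$ has degree $e\in\Gamma_S$, we get $\langle T\xi,\xi\rangle=\sum_{\lambda\in F}\int a_\lambda$.

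On the coarse bimodule $\ell^2\Lambda\otimes L^2N$, conjugate $T$ by the unitary $\delta_h\otimes\zeta\mapsto\delta_h\otimes\zeta v_h$. It becomes the field of $\Lambda\times\Lambda$ matrices
$$T_x(\lambda h,h)=1_F(\lambda)\,a_\lambda(hx),\qquad x\in X.$$
The matrix $T_x$ is supported on $I_x\times I_x$, where $I_x=\{h:hx\in X_0\}$. By the cocycle identity,
$$0\le T_x(h',h)\le p\big(c(h',x)c(h,x)^{-1}\big).$$
The map $h\mapsto c(h,x)$ is injective on $I_x$: if $h\in I_x$ and $c(h,x)=g$, then $h(x,g^{-1})\in Y$, which determines $h$. So $T_x$ is dominated entrywise by a submatrix of convolution by $p$ on $\ell^2\Gamma$. Write $\|p\|_{\rm reg}$ for the norm of this convolution operator.

By weak coarseness, letting $F\uparrow\Lambda$, we obtain
$$\|p\|_{\rm reg}\ \ge\ \sum_{\lambda}\int a_\lambda\ =\ \sum_gp(g)\,\mu(\bar X_0\cap g^{-1}\bar X_0),$$
where $\bar X_0$ is the image of $X_0\times\{e\}$ in $\Omega/\Lambda$.

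Take $p=q^{*2k}$, where $q$ is any finitely supported symmetric probability measure on $\Gamma_{S^c}$. The right side is then $\|q^{*k}*1_{\bar X_0}\|_2^2$, which is at least $\mu(X_0)^2/\mu(Y)$ by Cauchy–Schwarz. Letting $k\to\infty$ gives $\|q\|_{\rm reg}=1$. By Kesten's criterion $\Gamma_{S^c}$ is amenable, so $S^c=\emptyset$. ∎

## 4. One coordinate at a time

This is the only place where the deformation is used. The argument is Popa's spectral gap principle [Po2], followed by the usual mixing argument (compare [Pe]).

**Proposition 5.** *Let $M=P\bar\otimes Q$ and $i\in[n]$. Then $P$ is $\{i\}$-amenable or $Q$ is $\{i\}$-bounded.*

*Proof.* Suppose that both fail. Put
$$R=L\Gamma_i,\quad \pi=\pi_{\{i\}},\quad \mathcal M=N\bar\otimes R,\quad \tilde{\mathcal M}=N\bar\otimes\tilde R,\quad \mathcal L=L^2\tilde{\mathcal M}\ominus L^2\mathcal M.$$
Extend $\alpha_t$ and $\beta$ by the identity on $N$. We view $\mathcal M$-modules as $N$-modules through $\pi$. By (M2) and (H4), $\mathcal L\le_w\mathcal H_{\{i\}}$. Since $P$ is not $\{i\}$-amenable, Lemma 1 gives:

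> $(*)$ No $P$-$N$-bimodule weakly contained in $\mathcal H_{\{i\}}$ has a nonzero $P$-central vector.

For $y\in\mathcal M$ put $d_t(y)=\alpha_t(y)-E_{\mathcal M}(\alpha_t(y))\in\mathcal L$. For commuting unitaries $y,z\in\mathcal M$,
$$\|\alpha_{2t}(y)-y\|_2\le2\|d_t(y)\|_2,\qquad \|[z,d_t(y)]\|_2\le2\|\alpha_t(z)-z\|_2.\tag{1}$$
The first inequality holds because its left side equals $\|\alpha_t(y)-\beta\alpha_t(y)\|_2$ and $\beta$ fixes $\mathcal M$. The second holds because $[z,d_t(y)]$ is the projection to $\mathcal L$ of $[z-\alpha_t(z),\alpha_t(y)]$.

*Step 1: there are $b_k\in\mathcal U(Q)$ with $\langle\pi(b_k)\xi\pi(b_k)^*,\eta\rangle\to0$ for all $\xi,\eta\in\mathcal L$.*

Since $Q$ is not $\{i\}$-bounded, (F2) and (H4) give $\pi(Q)\nprec N\otimes1$. The algebra $D=\pi(Q)'\cap\mathcal M$ contains $\pi(P)$. Suppose that $Dz$ were amenable relative to $N\otimes1$ for a nonzero projection $z\in D'\cap\mathcal M$. By (F3) and (H4), the $P$-central vector $z\in zL^2\mathcal M$ would contradict $(*)$.

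Thus (M4) gives $\pi(Q)\nprec N\bar\otimes A$. Choose $b_k\in\mathcal U(Q)$ witnessing this as in (F2).

Define probability measures on $\Gamma_i$ by $\nu_k(g)=\|(b_k)_g\|_2^2$. For $r,s\in\tilde R$ and $B\in\{A,R\}$, orthogonality of the grading gives
$$\big\|E_{N\bar\otimes B}\big((1\otimes r)\pi(b_k)(1\otimes s)\big)\big\|_2^2=\sum_g\nu_k(g)\,\|E_B(ru_gs)\|_2^2.\tag{2}$$
Let $(r_l,s_l)$ be a $\|\cdot\|_2$-dense sequence of pairs of contractions in $R$, and put $f(g)=\sum_l2^{-l}\|E_A(r_lu_gs_l)\|_2^2$. By (2), $\int f\,d\nu_k\to0$.

Fix $r,s\in\tilde R\ominus R$ and put $\varphi(g)=\|E_R(ru_gs)\|_2^2$. This function is bounded, and
$$\varphi(g)\le\|r\|\|s\|\,\|E_R(ru_gs)\|_1=\|r\|\|s\|\sup_{y\in R,\ \|y\|\le1}|\langle u_gsy,r^*\rangle|.$$
By (M3), $\varphi$ tends to $0$ along every sequence on which $f$ does. So for each $\varepsilon>0$ there is $K$ with $\varphi\le\varepsilon+Kf$. Hence $\int\varphi\,d\nu_k\to0$.

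For $\xi=x\otimes s$ and $\eta=y\otimes r^*$ with $x,y\in N$, (2) now yields
$$|\langle\pi(b_k)\xi\pi(b_k)^*,\eta\rangle|\le\|x\|\|y\|\Big(\int\varphi\,d\nu_k\Big)^{1/2}\to0.$$
Such vectors are total in $\mathcal L$, which proves Step 1.

*Step 2: $\varepsilon_t:=\sup_{b\in\mathcal U(Q)}\|\alpha_t(\pi(b))-\pi(b)\|_2$ tends to $0$ as $t\to0$.*

Otherwise (1) gives $t_k\to0$ and $y_k\in\pi(\mathcal U(Q))$ such that the elements $\xi_k=d_{t_k}(y_k)$ are bounded below in $\|\cdot\|_2$ and asymptotically commute with $\pi(P)$. Since $\|\xi_k\|\le2$, they define a nonzero element $\xi$ of a tracial ultrapower of $\tilde{\mathcal M}$. The $N$-bimodule generated by $\xi$ is weakly contained in $\mathcal L$, and $\xi$ is $P$-central. This contradicts $(*)$.

*Step 3: $\alpha_t\to\mathrm{id}$ uniformly on the group $\mathcal G=\pi(\mathcal U(P)\,\mathcal U(Q))$.*

For $a\in\mathcal U(P)$, Step 1 and (1) give
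$$2\|d_t(\pi(a))\|_2^2=\lim_k\|[\pi(b_k),d_t(\pi(a))]\|_2^2\le4\varepsilon_t^2.$$
Now apply Step 2 and the first inequality in (1).

*Step 4: contradiction.*

Let $w_t$ be the element of minimal $\|\cdot\|_2$ in the closed convex hull of $\{\alpha_t(y)y^*:y\in\mathcal G\}$. Then $\|w_t\|\le1$ and $\|w_t-1\|_2\to0$. By uniqueness, $\alpha_t(y)w_t=w_ty$ for all $y\in\mathcal G$, hence for all $y\in\pi(M)$.

Apply Lemma 2 with $\theta=\alpha_t$, and let $\bar w_t\in\tilde R$ be the average of $\tilde w_t$ over $\Omega/\Lambda$. Then $\alpha_t(r)\bar w_t=\bar w_tr$ for all $r\in R$.

The functions $\|\tilde w_t-1\|_2$ are bounded by $2$ and tend to $0$ in measure on each slice $X\times\{g\}$. Since $\mu(Y)<\infty$, it follows that $\|\bar w_t-1\|_2\to0$. For every contraction $r\in R$ we have $\|\alpha_t(r)-r\|_2\le2\|\bar w_t-1\|_2$. This contradicts (M1). ∎

## 5. The partition, and Theorem A

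**Proposition 6.** *Let $M=P_1\bar\otimes\cdots\bar\otimes P_m$ with $m\ge2$, and put $Q_j=P_j'\cap M$. There is a partition $[n]=S_1\sqcup\dots\sqcup S_m$, with possibly empty parts, such that $Q_j$ is $S_j$-bounded and $P_j$ is $S_j^c$-bounded for every $j$.*

*Proof.* Let $S_j$ be the set of $i$ such that $P_j$ is not $\{i\}$-amenable. Then $P_j$ is $S_j^c$-amenable, and $Q_j$ is $S_j$-bounded by Proposition 5. If $i\in S_j$ and $k\ne j$, then $P_k\subset Q_j$ is $\{i\}$-bounded, so $i\notin S_k$. Thus the sets $S_j$ are disjoint.

Let $S$ be their union. Lemma 3 gives $\mathcal H_{S_j}\le_wL^2M\otimes_{Q_j}L^2N$. Applying this for $j=1,\dots,m$ in turn, we get
$$\mathcal H_S=\mathcal H_{S_1}\otimes_N\cdots\otimes_N\mathcal H_{S_m}\ \le_w\ L^2M\otimes_{Q_1}L^2M\otimes_{Q_2}\cdots\otimes_{Q_m}L^2N$$
as $M$-$N$-bimodules.

The right side is $L^2P_1\otimes\cdots\otimes L^2P_m\otimes L^2N$, with $P_j$ acting on the $j$th leg. This is the coarse $M$-$N$-bimodule, so $S=[n]$ by Lemma 4. Finally, $P_j$ is $S_k$-bounded for every $k\ne j$, hence $S_j^c$-bounded. ∎

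**Proof of Theorem A.** We may assume $m\ge2$. Apply Proposition 6 to $P_j=L\Lambda_j$. Fix $j$ and write
$$\Gamma=G\times G',\qquad \Lambda=H\times H',\qquad\text{where } G=\Gamma_{S_j},\ G'=\Gamma_{S_j^c},\ H=\Lambda_j,\ H'=\prod_{k\ne j}\Lambda_k.$$

The bimodule $\mathcal H_{S_j^c}$ has a nonzero $LH$-central vector. Write it as $\sum_\lambda f_\lambda v_\lambda$, using (H2). The function $\sum_\lambda|f_\lambda|^2$ on $X\times G'=\Omega/G$ is integrable and $H$-invariant. A superlevel set gives an $H$-invariant set $Z\subset\Omega/G$ of finite positive measure. Likewise there is an $H'$-invariant set $Z'\subset X\times G=\Omega/G'$ of finite positive measure.

Let $W,W'\subset\Omega$ be the preimages of $Z,Z'$. They are invariant under $G\times H$ and $G'\times H'$, respectively. Such sets are the measurable embeddings of Sako [Sa].

The size of the fibre $Z'_x$ is an almost everywhere finite, $H'$-invariant function of $x\in X$. Shrinking $Z'$, we may assume that it is bounded. By ergodicity, after translating $W$ by an element of $G'\times H'$, we may also assume that $W\cap W'$ is non-null. Then
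$$0<\mu(W\cap W')=\int_X|Z_x|\,|Z'_x|\,d\mu(x)<\infty.$$

The function $\kappa(\omega)=\#\{h'\in H':h'\omega\in W\}$ is $G\times\Lambda$-invariant. On $W'$ it is at most $\sum_{\lambda\in\Lambda}1_{W\cap W'}(\lambda\omega)$. This sum is finite almost everywhere, because it is $\Lambda$-invariant and its integral over $Y$ is $\mu(W\cap W')$. Hence for some $r$ the $G\times H$-invariant set $W_0=W\cap\{\kappa\le r\}$ is non-null.

A fundamental domain for $G$ on $W_0$ has measure at most $\mu(Z)$. A fundamental domain for $H$ is $W_0\cap H'Y$, and its measure is
$$\int_Y\#\{h'\in H':h'\omega\in W_0\}\,d\mu(\omega)\le r\mu(Y).$$
So $W_0$ is a measure equivalence coupling of $\Gamma_{S_j}$ and $\Lambda_j$. Since $\Lambda_j$ is infinite, $S_j\ne\emptyset$. ∎

## 6. Splitting the group: Theorems C and B

We first record a consequence of (F4). A similar argument appears in [OP1].

**Lemma 7.** *Let $P,Q$ be commuting II$_1$ subfactors of a II$_1$ factor $\mathcal M=D_1\bar\otimes D_2$, with $(P\vee Q)'\cap\mathcal M=\mathbb C$. If $P\prec D_1$ and $Q\prec D_2$, then $w^*Pw\subset D_1^t$ and $w^*Qw\subset D_2^{1/t}$ for some $t>0$ and some unitary $w$.*

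*Proof.* The centre of $P'\cap\mathcal M$ commutes with $P$ and $Q$, so it is trivial. By (F4), after amplifying and conjugating the decomposition, we may assume $P\subset D_1$. Then $D_0=P'\cap D_1$ is a factor, and $Q\subset D_0\bar\otimes D_2$ has trivial relative commutant.

For $b\in Q$ and $x,y\in D_1$ we have $E_{D_2}(xby)=E_{D_2}(bE_{D_0}(yx))$. By (F2), it follows that $Q\prec D_2$ inside $D_0\bar\otimes D_2$. If $D_0$ were a II$_1$ factor, (F4) would contradict the triviality of the relative commutant of $Q$. So $D_0$ is a matrix algebra, and $\mathcal M=(D_0'\cap D_1)\bar\otimes(D_0\bar\otimes D_2)$ is the required decomposition. ∎

**Proof of Theorem C.** Put $\mathcal M=M\bar\otimes M$ and $\Delta_3=(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$. Since $\Lambda$ is icc, both $\Delta(M)\subset\mathcal M$ and $\Delta_3(M)\subset\mathcal M\bar\otimes M$ have trivial relative commutant. Exchanging the two legs of $\mathcal M$ fixes $\Delta(M)$ pointwise.

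*Step 1: decompose $\mathcal M$.*

Let $\mathcal K=L^2M\otimes_PL^2M$. By (F2) and Lemma 1, $L^2\mathcal M\le\mathcal K\otimes L^2M$ as $\Delta(P)$-$\mathcal M$-bimodules. By symmetry, $L^2\mathcal M\le L^2M\otimes\mathcal K$. Fusion over $\mathcal M$ gives $L^2\mathcal M\le\mathcal K\otimes\mathcal K$, so $\Delta(P)\prec P\bar\otimes P$. Likewise $\Delta(Q)\prec Q\bar\otimes Q$.

By Lemma 7 there are $t>0$ and a unitary $w\in\mathcal M$ such that
$$\Delta(P)\subset\hat P:=w(P\bar\otimes P^t)w^*,\qquad \Delta(Q)\subset\hat Q:=w(Q\bar\otimes Q^{1/t})w^*.$$
We have $\mathcal M=\hat P\bar\otimes\hat Q$ and $\Delta(M)'\cap\mathcal M=\mathbb C$. It follows that $\hat P=\Delta(Q)'\cap\mathcal M$ and $\hat Q=\Delta(P)'\cap\mathcal M$. Define
$$B_1=\hat P\bar\otimes\Delta(Q),\qquad B_2=\Delta(P)\bar\otimes\hat Q.$$
Both algebras are invariant under exchanging the legs of $M\bar\otimes M$, and
$$B_1\cap B_2=\Delta(M),\qquad B_1\vee B_2=\mathcal M.\tag{3}$$

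*Step 2: $B_1$ and $B_2$ are subgroup algebras.*

Let $v=(\Delta\otimes\mathrm{id})(w)\in\Delta(M)\bar\otimes M$. Then
$$v^*\Delta_3(P)v\subset\hat P\bar\otimes P^t,\qquad v^*\Delta_3(Q)v\subset\hat Q\bar\otimes Q^{1/t}.$$
Since $\Delta_3(M)$ has trivial relative commutant, we get
$$(\mathrm{id}\otimes\Delta)(\hat P)\subset\Delta_3(Q)'\cap(\mathcal M\bar\otimes M)=v(\hat P\bar\otimes P^t)v^*\subset B_1\bar\otimes M.$$
Also $\Delta_3(Q)\subset\Delta(M)\bar\otimes M$. Hence $(\mathrm{id}\otimes\Delta)(B_1)\subset B_1\bar\otimes M$.

Let $z=\sum_bz_b\otimes v_b\in B_1$. Slicing the third leg of $(\mathrm{id}\otimes\Delta)(z)$ shows that each $z_b\otimes v_b$ lies in $B_1$. By symmetry the same holds for expansions in the first leg. Thus $B_1$ contains every $v_a\otimes v_b$ that occurs in the Fourier expansion of one of its elements.

Therefore $B_1=L\Sigma_1$ for a subgroup $\Sigma_1<\Lambda\times\Lambda$ containing the diagonal. Such a subgroup has the form
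$$\Sigma_1=\{(a,b):ab^{-1}\in\Lambda_1\}$$
for a normal subgroup $\Lambda_1$ of $\Lambda$. In the same way $B_2$ gives a normal subgroup $\Lambda_2$. By (3), $\Lambda_1\cap\Lambda_2=\{e\}$ and $\Lambda_1\Lambda_2=\Lambda$. So $\Lambda=\Lambda_1\times\Lambda_2$.

*Step 3: identify the factors.*

Since $w(P\otimes1)w^*\subset B_1$, we have $P\otimes1\prec B_1$. For $y\in M$ and $a,b,c,d\in\Lambda$,
$$\big\|E_{B_1}\big((v_a\otimes v_b)(y\otimes1)(v_c\otimes v_d)\big)\big\|_2=\|E_{L\Lambda_1}(v_ayv_cv_{bd}^*)\|_2.$$
By (F2), $P\prec L\Lambda_1$ inside $M$. Likewise $Q\prec L\Lambda_2$. In particular both $L\Lambda_1$ and $L\Lambda_2$ are II$_1$ factors.

Lemma 7 now conjugates $P$ and $Q$ simultaneously into $(L\Lambda_1)^s$ and $(L\Lambda_2)^{1/s}$ for some $s>0$. Both inclusions are equalities, since $P\vee Q=M$. ∎

**Proof of Theorem B.** The case $m=1$ is trivial. Suppose next that $M=L\Lambda=P\bar\otimes Q$. Proposition 6 gives $S$ such that $Q$ is $S$-bounded and $P$ is $S^c$-bounded. By Lemma 3,
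$$\mathcal H_S\le L^2M\otimes_QL^2N.$$

Let $\sum_\lambda f_\lambda v_\lambda\in\mathcal H_S$ be a nonzero $Q$-central vector, written as in (H2). Then $\sum_\lambda f_\lambda v_\lambda\otimes v_\lambda$ is a nonzero $\Delta(Q)$-central vector in $\mathcal H_S\otimes L^2M$. So, with $\mathcal M=M\bar\otimes M$, there is a nonzero $\Delta(Q)$-central vector
$$\eta\in(L^2M\otimes_QL^2N)\otimes L^2M=L^2\mathcal M\otimes_{Q\bar\otimes M}L^2(N\bar\otimes M).$$

The basic construction $\langle\mathcal M,e_{Q\bar\otimes M}\rangle$ acts normally on this space and commutes with the right action. Thus $\eta$ defines a nonzero, normal, $\Delta(Q)$-central positive functional on it. The square root of its density is a $\Delta(Q)$-central vector in $L^2\langle\mathcal M,e_{Q\bar\otimes M}\rangle$. By (F2), $\Delta(Q)\prec Q\bar\otimes M$. Symmetrically, $\Delta(P)\prec P\bar\otimes M$. Theorem C settles the case $m=2$.

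For $m>2$, apply this case to $P_1$ and $P_2\bar\otimes\cdots\bar\otimes P_m$. We obtain $\Lambda=\Lambda_1\times\Lambda'$ and, after a unitary conjugation,
$$L\Lambda_1=P_1^t,\qquad L\Lambda'=P_2^{1/t}\bar\otimes P_3\bar\otimes\cdots\bar\otimes P_m.$$
By Theorem A, $\Lambda'$ is measure equivalent to a subproduct of $\Gamma$, so induction on $m$ applies. The resulting groups $\Lambda_j$ are infinite and icc, and Theorem A gives the partition. ∎

**Remark.** Outside Proposition 5 we used only that the $\Gamma_i$ are nonamenable and icc. If $\Gamma_i$ is hyperbolic and $B,D\subset N\bar\otimes L\Gamma_i$ commute, then $B\prec N\otimes1$ or $D$ is amenable relative to $N\otimes 1$ ([PV2]; see [KV, Lemma 5.2]). By (F2), (F3), (H4) and Lemma 1, this gives Proposition 5 for that coordinate. So Theorems A and B also hold when some of the $\Gamma_i$ are nonamenable icc hyperbolic groups and the others belong to $\mathscr M$.

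## References

- [AP] C. Anantharaman and S. Popa, *An introduction to II$_1$ factors*, book manuscript.
- [BMO] J. Bannon, A. Marrakchi and N. Ozawa, Full factors and co-amenable inclusions, *Comm. Math. Phys.* 378 (2020).
- [dSHHS] R. de Santiago, B. Hayes, D. Hoff and T. Sinclair, Maximal rigid subalgebras of deformations and $L^2$-cohomology, *Anal. PDE* 14 (2021).
- [DD] C. Ding and D. Drimbe, Relative solidity for biexact groups in measure equivalence, arXiv:2503.24167.
- [Dr] D. Drimbe, Measure equivalence rigidity via s-malleable deformations, *Compos. Math.* 159 (2023), 2023–2050; arXiv:2209.13320.
- [DHI] D. Drimbe, D. Hoff and A. Ioana, Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups, *J. Reine Angew. Math.* 757 (2019), 197–246.
- [Fu] A. Furman, Gromov's measure equivalence and rigidity of higher rank lattices, *Ann. of Math.* 150 (1999).
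- [Ho] D. Hoff, Von Neumann algebras of equivalence relations with nontrivial one-cohomology, *J. Funct. Anal.* 270 (2016).
- [Io] A. Ioana, Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors, *Geom. Funct. Anal.* 22 (2012).
- [IM] Y. Isono and A. Marrakchi, Tensor product decompositions and rigidity of full factors, *Ann. Sci. Éc. Norm. Supér.* 55 (2022).
- [KV] A. Krogager and S. Vaes, A class of II$_1$ factors with exactly two group measure space decompositions, *J. Math. Pures Appl.* 108 (2017).
- [MS] N. Monod and Y. Shalom, Orbit equivalence rigidity and bounded cohomology, *Ann. of Math.* 164 (2006), 825–878.
- [OP1] N. Ozawa and S. Popa, Some prime factorization results for type II$_1$ factors, *Invent. Math.* 156 (2004).
- [OP2] N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra, *Ann. of Math.* 172 (2010).
- [Pe] J. Peterson, $L^2$-rigidity in von Neumann algebras, *Invent. Math.* 175 (2009).
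- [Po1] S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I, *Invent. Math.* 165 (2006).
- [Po2] S. Popa, On the superrigidity of malleable actions with spectral gap, *J. Amer. Math. Soc.* 21 (2008).
- [PV1] S. Popa and S. Vaes, Group measure space decomposition of II$_1$ factors and W\*-superrigidity, *Invent. Math.* 182 (2010).
- [PV2] S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups, *J. Reine Angew. Math.* 694 (2014).
- [Sa] H. Sako, Measure equivalence rigidity and bi-exactness of groups, *J. Funct. Anal.* 257 (2009).
- [SW] J. O. Sizemore and A. Winchester, Unique prime decomposition results for factors coming from wreath product groups, *Pacific J. Math.* 265 (2013), 221–232.
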